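\documentclass[a4paper,12pt]{amsart}
\usepackage{a4wide,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Crt}{\operatorname{crt}}
\newcommand{\C}{\operatorname{C}}
\newcommand{\DC}{\operatorname{DC}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\title{Extremal binary trees for crossings in random tanglegrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Czabarka, Sz\'ekely and Wagner proved that a random tanglegram of size $n$ has crossing number of order $n^2$, by showing that a random matching between any two binary trees forces at least $(\frac{2}{441}-o(1))n^2$ crossings on average. We prove that the optimal constant is $\frac1{16}$. It is attained exactly when, up to $o(n)$ leaves, one tree is a caterpillar and the other consists of two caterpillars of equal size. For every pair of trees, we also determine up to a constant factor how far the expected crossing number lies below $\frac12\binom n2$. Finally, we apply these results to uniformly random tanglegrams, with or without prescribed trees, and obtain optimal constants with exponentially small failure probability.
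\end{abstract}

\maketitle

\section{Introduction}

The study of crossings in random tanglegrams began with Czabarka, Sz\'ekely and Wagner \cite{CSW}. They showed that a uniformly chosen tanglegram of size $n$ has crossing number at least $cn^2$ with probability $1-o(1)$, for some $c>0$. Their proof works for every fixed pair of trees: a uniformly random matching forces at least $(\frac2{441}-o(1))n^2$ crossings on average. The constant comes from the minimum density of four-leaf caterpillars in a binary tree.

Anderson et al.\ \cite{Anderson} later obtained lower bounds by partitioning the trees into clades, and their simulations suggested at least $0.055n^2$ crossings for uniformly random tanglegrams. They also proved that the largest crossing number of a tanglegram of size $n$ is $(\frac14+o(1))n^2$. The error term was improved by Czabarka, Liu and Sz\'ekely \cite{CLS}.

Here we find the best constant that is valid for all pairs of trees, together with the trees that attain it.

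All our trees are rooted, and each internal vertex has two children. The leaves below a vertex form a \emph{clade}. Any set of leaves induces a binary tree, and \emph{deleting} leaves means passing to the tree induced by the others. An \emph{embedding} orders the two children of each internal vertex. It thus puts the $n$ leaves in positions $1,\dots,n$ so that every clade is an interval.

A \emph{tanglegram} $T=(B_1,B_2,\sigma)$ of size $n$ consists of two trees with $n$ leaves and a perfect matching $\sigma$ between their leaves. A \emph{layout} consists of an embedding of each tree. We write $X(u)$ and $Y(v)$ for the positions of leaves $u$ of $B_1$ and $v$ of $B_2$. Matching edges $uv$ and $u'v'$ \emph{cross} if $(X(u)-X(u'))(Y(v)-Y(v'))<0$, and $\Crt(T)$ is the least number of crossing pairs in a layout. Reversing one embedding shows that $\Crt(T)\le\frac12\binom n2$. The quantity we study is
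$$\mu(B_1,B_2)=\EE\,\Crt(B_1,B_2,\sigma),$$
where $\sigma$ is uniformly random. Implied constants are absolute unless stated otherwise.

Our main result is that all pairs of trees satisfy
$$\mu(B_1,B_2)\ge \frac{n^2}{16}-O(n^{3/2}\log n).$$
Section~\ref{sec:special} gives a pair with $\mu\le n^2/16$. In Section~\ref{sec:general} we prove the lower bound and estimate $\frac12\binom n2-\mu$ for every pair. Section~\ref{sec:extremal} shows that the extremal pair is essentially unique. Uniformly random tanglegrams are treated in Section~\ref{sec:uniform}.

The constant $\frac1{16}$ is the one in Zarankiewicz's drawing of the complete bipartite graph \cite{Zar}. The link is that contracting small connected pieces of the two trees turns a layout into a drawing of a complete bipartite multigraph. A recent preprint of OpenAI \cite{OpenAI} proves that Zarankiewicz's drawing is optimal. We use its two algebraic lemmas and its idea of bounding numbers of crossings by ranks. Proofs of both lemmas are included, so nothing below depends on that preprint.

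\section{Special cases}\label{sec:special}

Let $\C_n$ be the caterpillar with $n$ leaves, that is, the tree whose internal vertices form a path starting at the root. Number its leaves from the top down. To embed it, one decides for each leaf whether it precedes or follows all leaves with a larger number. The \emph{double caterpillar} $\DC_{p,q}$ is the tree whose two branches are $\C_p$ and $\C_q$.

\begin{prop}\label{prop:example}
We have $\mu(\C_{p+q},\DC_{p,q})\le\frac18\big(p(p-1)+q(q-1)\big)$. In particular,
$$\mu(\C_n,\DC_{\lceil n/2\rceil,\lfloor n/2\rfloor})\le n^2/16 .$$
\end{prop}

\begin{proof}
Put the branch $\C_p$ first. Let a leaf of $\C_{p+q}$ precede the leaves with larger numbers if it is matched into $\C_p$, and follow them otherwise. Then no edge into $\C_p$ crosses an edge into $\C_q$.

Given the set of leaves matched into $\C_p$, the partners of the leaves of $\C_p$ appear in uniformly random order. Consider a leaf of $\C_p$ that has $w$ leaves with larger numbers. The number $r$ of their partners that precede its own partner is uniform on $\{0,\dots,w\}$. If we put the leaf on the better side, its edge crosses $\min(r,w-r)$ of their edges. The mean of this number is $\lfloor w^2/4\rfloor/(w+1)\le w/4$. Sum over $w<p$, and treat $\C_q$ in the same way.
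\end{proof}

The next lemma lets us pass to nearby trees, and from expectations to typical values.

\begin{lemma}\label{lem:basic}\
\begin{enumerate}
\item Deleting a matching edge and its two leaves lowers $\Crt$ by an amount between $0$ and $n-1$.
\item If $f(\sigma)$ changes by at most $\Lambda$ when two leaves exchange partners, then
$$\PP(|f-\EE f|\ge t)\le2\exp\big(-t^2/(2n\Lambda^2)\big).$$
This applies to $f=\Crt$ with $\Lambda=2n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every layout restricts to the smaller tanglegram, and every layout of the smaller tanglegram extends. This gives (1). Part (2) is Maurey's inequality \cite{Maurey}: reveal the partners one at a time and apply Azuma's inequality. An exchange affects fewer than $2n$ pairs of edges in any layout, so we may take $\Lambda=2n$ for $\Crt$.
\end{proof}

\section{General results on the expected crossing number}\label{sec:general}

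\begin{theorem}\label{thm:lower}
Any two binary trees with $n\ge2$ leaves satisfy
$$\mu(B_1,B_2)\ge\frac{n^2}{16}-O(n^{3/2}\log n).$$
The constant $\frac1{16}$ is best possible.
\end{theorem}

The proof needs four lemmas. The first two are due to OpenAI \cite[Sections 2 and 4]{OpenAI}, where they are stated over the reals. The map $\Phi$ below is theirs. Our proof of the first lemma is different and uses the normalization of subspaces familiar from Forster's work \cite{Forster}.

\begin{lemma}\label{lem:rank}
Let $M_1,\dots,M_m,N_1,\dots,N_m$ be complex $d\times d$ matrices such that every $M_i+N_i$ is invertible. Then
$$\sum_{i\ne j}\rank(M_i+N_j)\ge dm(m-2)/2 .$$
\end{lemma}

\begin{proof}
Let $U_i,V_i\subset\mathbb C^{2d}$ be the graphs of $M_i$ and $-N_i$. Then $U_i\oplus V_i=\mathbb C^{2d}$ and $\dim(U_i\cap V_j)=d-\rank(M_i+N_j)$. Fix bases of these subspaces. For a Hermitian inner product $g$, put
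$$f(g)=\sum_i\log\frac{\det(g|U_i)\det(g|V_i)}{\det(g|U_i\oplus V_i)},$$
where the Gram determinants refer to the two bases and their union. Fischer's inequality gives $f\ge0$.

Let $P_i,Q_i$ be the $g$-orthogonal projections onto $U_i,V_i$. Put $P=\sum P_i$, $Q=\sum Q_i$ and $H=P+Q-m\,\mathrm{Id}$, so that $\|H\|\le m$. Replacing $g(\cdot,\cdot)$ by $g((\mathrm{Id}-tH)\cdot,\cdot)$ for small $t>0$ changes $f$ by
$$-t\tr(H(P+Q))+tm\tr H+O_{m,d}(t^2)=-t\tr H^2+O_{m,d}(t^2).$$
Since $f$ is bounded below, $\tr H^2$ can be made arbitrarily small by the choice of $g$. For every $g$,
$$\sum_{i,j}\dim(U_i\cap V_j)\le\sum_{i,j}\tr(P_iQ_j)=\tr(PQ)\le\tfrac14\tr\big((m\,\mathrm{Id}+H)^2\big).$$
The left side is therefore at most $dm^2/2$. Hence $\sum_{i,j}\rank(M_i+N_j)\ge dm^2/2$, and the diagonal terms contribute $dm$.
\end{proof}

\begin{lemma}\label{lem:detector}
For $s\ge1$ and $b=2s+1$, there is a linear map $\Phi$ from complex $b\times b$ matrices to complex $s^2\times s^2$ matrices with the following properties.
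\begin{enumerate}
\item $\Phi(H)=0$ if $H_{pq}$ depends only on $p$ or only on $q$.
\item $\rank\Phi(H)$ is at most the number of nonzero off-diagonal entries of $H$.
\item $\Phi(H)$ is invertible if $H_{pq}=\mathbf 1[p\succ q]$ for a linear order $\succ$.
\end{enumerate}
\end{lemma}

\begin{proof}
For distinct complex numbers $z_0,\dots,z_{b-1}$, let $w_p=\prod_{q\ne p}(z_p-z_q)^{-1}$, let $h_{pq}$ be the column vector $(z_p^iz_q^j)_{0\le i,j<s}$, and set
$$\Phi(H)=\sum_{p,q}H_{pq}\,w_pw_q(z_p-z_q)\,h_{pq}h_{pq}^{\mathsf T}.$$
Property (2) is clear. Property (1) holds because $\sum_pw_pz_p^k=0$ for $0\le k\le b-2$, by Lagrange interpolation.

In (3), the determinant is a rational function of the $z_p$. It suffices to show that it is not identically zero for the natural order. Permuting the variables then gives the same for every order, and a generic choice works for all orders at once.

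Take $z_p=\omega^p$ with $\omega=e^{2\pi\mathrm i/b}$, so that $w_p=z_p/b$. For $0<\alpha,\beta<b$, the sum $\sum_{p>q}\omega^{\alpha p+\beta q}$ equals $b/(\omega^\beta-1)$ if $\alpha+\beta=b$, and vanishes otherwise. So the entry of $\Phi(H)$ in row $(i,j)$ and column $(i',j')$ vanishes unless $i+j+i'+j'=2s-2$. In that case, with $k=j+j'$, it equals
$$-\frac{\mathrm i}{2b}\Big(\cot\frac{(k+1)\pi}b-\cot\frac{(k+2)\pi}b\Big)=-\frac{\mathrm i}{2\pi}\int_0^\infty\frac{x^k\,dx}{1+x+\dots+x^{b-1}} .$$
Group the rows by $i+j$ and the columns by $i'+j'$. The matrix splits into square blocks, each a nonzero multiple of a Hankel matrix of consecutive moments of a positive density on $(0,\infty)$. Such Hankel matrices are positive definite.
\end{proof}

Next we cut the trees into pieces, using heavy paths \cite{ST}. At each internal vertex call the smaller branch \emph{light} and the other one \emph{heavy}, breaking ties arbitrarily. The whole leaf set also counts as light. From now on, the leaves of each tree are named $1,\dots,n$ according to the embedding that always puts the light branch first.

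Let $\ell\ge1$ be a power of $2$. Cut $[n]=\{1,\dots,n\}$ after every multiple of $\ell$, and at both ends of every light clade with more than $\ell$ leaves. The resulting intervals are the \emph{$\ell$-cells}. They have at most $\ell$ elements, and each lies in a $2\ell$-cell.

\begin{lemma}\label{lem:cells}
For $\ell\le n$ there are at most $4n/\ell$ $\ell$-cells. Each $\ell$-cell $Z$ lies in a set $D\setminus D'$ with at most $3\ell$ leaves, where $D$ is a clade and $D'\subset D$ is a clade or empty. Moreover,
\begin{equation}\label{eq:side}
\text{if $u',u''\in Z$ and $u\le u'-2\ell$, then $u$ is on the same side of $u'$ and $u''$}
\end{equation}
in every embedding.
\end{lemma}

\begin{proof}
The case $\ell=n$ is trivial, so let $\ell<n$. Each light clade $H$ starts a path that always continues to the heavy branch. If $|H|>\ell$, the last clade on this path with more than $\ell$ leaves is minimal among all clades with more than $\ell$ leaves. These minimal clades are disjoint, so there are at most $n/\ell$ such $H$. This bounds the number of cells.

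Let $H$ be the smallest light clade with more than $\ell$ leaves that contains $Z$. It is a union of consecutive intervals, namely the light branches along its path and the final leaf. Those that meet $Z$ have at most $\ell$ leaves, since a larger one would contain $Z$. Their union has the form $D\setminus D'$, and it extends fewer than $\ell$ places beyond either end of $Z$. In \eqref{eq:side}, the clade $D$ contains $u'$ and $u''$ but not $u$.
\end{proof}

We now let the $n$ matching edges stand in for all $n^2$ pairs of leaves. The construction is the dyadic matching scheme used for random points in a square; compare \cite{AKT}.

\begin{lemma}\label{lem:transport}
For every $\sigma$, one can assign to each $(u,v)\in[n]^2$ a matching edge $e(u,v)$ and a power of two $\ell(u,v)$ with the following properties. Each matching edge is assigned exactly $n$ times. The ends of $e(u,v)$ lie in the same $\ell(u,v)$-cells as $u$ and $v$, respectively. The sum $W=\sum_{u,v}\ell(u,v)$ satisfies
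$$\EE W=O(n^{5/2}\log n).$$
\end{lemma}

\begin{proof}
Take $n$ copies of each edge and go through $\ell=1,2,4,\dots$. Within each product $Z\times Z'$ of $\ell$-cells, assign as many unassigned pairs as possible to unused copies, and set $\ell(u,v)=\ell$ for these pairs. The process is complete once $\ell\ge n$.

Since the partitions are nested, step $\ell$ leaves $(|Z||Z'|-nN)_+$ pairs in $Z\times Z'$ unassigned, where $N$ counts the edges from $Z$ to $Z'$. The variable $N$ is hypergeometric with mean $|Z||Z'|/n$, and its variance is at most its mean. By Lemma~\ref{lem:cells} and the Cauchy--Schwarz inequality, the expected number of pairs left after step $\ell<n$ is at most
$$\sum_{Z,Z'}\sqrt{n|Z||Z'|}\le4n^{5/2}/\ell .$$
Thus $\EE W\le n^2+\sum_{\ell<n}2\ell\cdot4n^{5/2}/\ell$, where the sum is over powers of $2$.
\end{proof}

The following inequality says more than Theorem~\ref{thm:lower} requires. The subset and the truncation will be used in Section~\ref{sec:extremal}.

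\begin{prop}\label{prop:key}
Fix $\sigma$, an assignment as in Lemma~\ref{lem:transport}, and any layout. Let $\chi(u,u')$ be the number of pairs $(v,v')$ for which $e(u,v)$ and $e(u',v')$ cross. For every set $U$ of leaves of $B_1$,
$$\sum_{u,u'\in U}\min\Big\{\chi(u,u'),\frac{n^2}4\Big\}\ge\frac{|U|^2n^2}8-O(nW).$$
\end{prop}

\begin{proof}
We may assume $n\ge3$. Let $X_{uv}$ and $Y_{uv}$ be the positions of the ends of $e(u,v)$. For $u\ne u'$, define $n\times n$ matrices by
$$x^{uu'}_{vv'}=\begin{cases}\mathbf 1[X_{uv}>X(u')]&\text{if }u<u',\\ \mathbf 1[X(u)>X_{u'v'}]&\text{if }u>u'.\end{cases}$$
Each of them depends on only one of $v,v'$. For all $u,u'$, put $y^{uu'}=H_u^++H_{u'}^-$, where
$$(H_u^+)_{vv'}=\mathbf 1[v<v']\,\mathbf 1[Y_{uv}>Y(v')],\qquad (H_{u'}^-)_{vv'}=\mathbf 1[v>v']\,\mathbf 1[Y(v)>Y_{u'v'}].$$

Let $\lambda=\max\{\ell(u,v),\ell(u',v')\}$. We claim that
\begin{equation}\label{eq:agree}
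|u-u'|\ge3\lambda\quad\Longrightarrow\quad X_{uv}\ne X_{u'v'}\ \text{ and }\ x^{uu'}_{vv'}=\mathbf 1[X_{uv}>X_{u'v'}].
\end{equation}
Indeed, if $u<u'$, then the end of $e(u,v)$ in $B_1$ is a leaf smaller than $u'-2\lambda$. The end of $e(u',v')$ shares a $\lambda$-cell with $u'$, so \eqref{eq:side} applies. The case $u>u'$ is symmetric. The same argument gives the analogue of \eqref{eq:agree} for $y$ and $Y$ when $|v-v'|\ge3\lambda$, also for $u=u'$.

Call $(u,v,u',v')$ \emph{bad} if $|u-u'|<3\lambda$ or $|v-v'|<3\lambda$, and let $\beta(u,u')$ count the bad quadruples with given $u,u'$. Then $\sum\beta(u,u')=O(nW)$. For the other quadruples, $x^{uu'}_{vv'}\ne y^{uu'}_{vv'}$ exactly when the two edges cross.

For each $u$, order the leaves $v$ by $Y_{uv}$, breaking ties arbitrarily, and let $O_u$ be the comparison matrix of this order. Let $\delta_u$ be the number of nonzero entries of $E_u=O_u-y^{uu}$. Such entries occur only where $|v-v'|<3\max\{\ell(u,v),\ell(u,v')\}$, so $\sum_u\delta_u=O(W)$.

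Let $s=\lfloor(n-1)/2\rfloor$ and keep the first $2s+1$ rows and columns of all matrices. Put $M_u=\Phi(H_u^++E_u)$ and $N_u=\Phi(H_u^-)$. By Lemma~\ref{lem:detector}, $M_u+N_u=\Phi(O_u)$ is invertible. For $u\ne u'$, the same lemma gives $M_u+N_{u'}=\Phi(y^{uu'}-x^{uu'}+E_u)$, and hence
$$\rank(M_u+N_{u'})\le\min\{\chi(u,u'),s^2\}+\beta(u,u')+\delta_u .$$
Sum over distinct $u,u'\in U$ and apply Lemma~\ref{lem:rank}. The result follows because $n^2/4-n\le s^2\le n^2/4$ and $W\ge n^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take an optimal layout and $U=[n]$. Each edge is assigned $n$ times, so $\sum\chi(u,u')=2n^2\Crt(T)$. Proposition~\ref{prop:key} gives $\Crt(T)\ge n^2/16-O(W/n)$. Take expectations and use Lemma~\ref{lem:transport}. Optimality follows from Proposition~\ref{prop:example}.
\end{proof}

The case of equality is described by the next theorem, which is proved in Section~\ref{sec:extremal}.

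\begin{theorem}\label{thm:extremal}
A sequence of pairs of trees with $n\to\infty$ leaves satisfies $\mu(B_1,B_2)=(\frac1{16}+o(1))n^2$ if and only if the deletion of $o(n)$ leaves turns one tree into a caterpillar and the other into a double caterpillar $\DC_{p,q}$ with $p,q=(\frac12+o(1))n$.
\end{theorem}

We turn to the other end of the range. For an internal vertex $z$ of $B$, let $a_z\le b_z$ be the numbers of leaves in its two branches, and define
$$G(B)=\sum_zb_z\sqrt{a_z}.$$

\begin{theorem}\label{thm:upper}
Any two binary trees with $n\ge2$ leaves satisfy
$$\frac12\binom n2-\mu(B_1,B_2)=\Theta\big(G(B_1)+G(B_2)\big).$$
\end{theorem}

We need a discrepancy estimate. For functions $\phi,\psi$ on the leaves of $B_1,B_2$, put
$$\Delta(\phi,\psi)=\sum_u\phi(u)\psi(\sigma u)-\frac1n\sum_u\phi(u)\sum_v\psi(v).$$

\begin{lemma}\label{lem:disc}
Let $P_1,P_2,\dots$ and $Q_1,Q_2,\dots$ be partitions of the two leaf sets. Then
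$$\EE\max_{\phi,\psi}|\Delta(\phi,\psi)|=O\Big(\sum_i\sqrt{|P_i|}+\sum_i\sqrt{|Q_i|}\Big),$$
where $\phi,\psi$ take values in $[-1,1]$ and are constant on the parts.
\end{lemma}

\begin{proof}
By bilinearity we may take the values to be $\pm1$. Sort the parts by decreasing size. Let $\phi_r$ agree with $\phi$ on the parts with index in $[2^r,2^{r+1})$ and vanish elsewhere, and define $\psi_r$ likewise. With the obvious notation for partial sums,
$$\Delta(\phi,\psi)=\sum_r\Delta(\phi_r,\psi_{\le r})+\sum_r\Delta(\phi_{<r},\psi_r).$$
There are at most $2^{2^{r+2}}$ choices for $(\phi_r,\psi_{\le r})$. For each choice, $\Delta(\phi_r,\psi_{\le r})$ is the difference of two centered sums of at most $m=2^r|P_{2^r}|$ values sampled without replacement from a population in $[-1,1]$. By Hoeffding's inequality \cite{Hoeffding}, its absolute value exceeds $t$ with probability at most $4e^{-t^2/(8m)}$. The expected maximum is thus $O(\sqrt{2^rm})$. Finally, $\sum_r2^r\sqrt{|P_{2^r}|}\le2\sum_i\sqrt{|P_i|}$. The second sum is symmetric.
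\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Given a layout, put $\phi_u=\sgn(X(\cdot)-X(u))$, $\psi_v=\sgn(Y(\cdot)-Y(v))$ and $\Gamma(u,v)=\sum_{u'}\phi_u(u')\psi_v(\sigma u')$. As in \cite{CLS}, counting pairs of edges with signs gives
$$\frac12\binom n2-\Crt(T)=\frac14\max_{\text{layouts}}\sum_u\Gamma(u,\sigma u).$$

For the lower bound, fix an embedding of $B_2$ and choose the better order at each vertex $z$ of $B_1$. The right side is then at least $\frac12\sum_z|\Sigma_z|$, where $\Sigma_z$ is the sum of $\sgn(Y(\sigma u)-Y(\sigma u'))$ over $u$ in the light and $u'$ in the heavy branch at $z$. Generate the order of the partners by independent uniform variables on $[-1,1]$. Given the variables $t_1,\dots,t_{a_z}$ of the light branch, $\Sigma_z$ has mean $b_z\sum t_i$. By Jensen's and Khintchine's inequalities, $\EE|\Sigma_z|=\Omega(b_z\sqrt{a_z})$. The same argument applies with the trees exchanged.

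For the upper bound, let $\mathcal P_u$ be the partition into $\{u\}$ and the branches hanging from the path between the root and $u$. Define $\mathcal Q_v$ likewise in $B_2$. In every layout, $\phi_u$ and $\psi_v$ are constant on the parts of $\mathcal P_u$ and $\mathcal Q_v$. Let $\Delta_{uv}$ be the maximum in Lemma~\ref{lem:disc} for these partitions.

Put $\bar\phi(u)=\sum_{u'}\phi_u(u')$ and $\bar\psi(v)=\sum_{v'}\psi_v(v')$. Then $|\Gamma(u,v)-\bar\phi(u)\bar\psi(v)/n|\le\Delta_{uv}$. By antisymmetry, $\sum_u\bar\phi(u)=0$ and $\sum_u\bar\phi(u)\bar\psi(\sigma u)=\sum_{u,v}\Gamma(u,v)$. Every layout therefore satisfies
$$\sum_u\Gamma(u,\sigma u)\le\sum_u\Delta_{u,\sigma u}+\frac1n\sum_{u,v}\Gamma(u,v)\le\sum_u\Delta_{u,\sigma u}+\frac1n\sum_{u,v}\Delta_{uv}.$$
One exchange of partners forces $\sigma u=v$ and changes $\Delta_{uv}$ by at most $4$. So the right side has expectation at most $4n+\frac2n\sum_{u,v}\EE\Delta_{uv}$. Now apply Lemma~\ref{lem:disc}, noting that $G(B_1)\ge n-1$ and
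$$\sum_u\sum_{P\in\mathcal P_u}\sqrt{|P|}=n+\sum_z\big(a_z\sqrt{b_z}+b_z\sqrt{a_z}\big)\le4G(B_1).\qedhere$$
\end{proof}

Let $h(B)$ be the average depth of the leaves of $B$. Since $\sum(a_z+b_z)=nh(B)$ and $\sum a_zb_z=\binom n2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:depth}
\tfrac12nh(B)\le G(B)\le n^{3/2}\sqrt{h(B)} .
\end{equation}

\begin{corollary}\label{cor:range}
The maximum of $\mu$ over pairs of trees with $n$ leaves is $n^2/4-\Theta(n^{3/2})$. A sequence of pairs has $\mu=(\frac14-o(1))n^2$ if and only if both average depths are $o(n)$. The possible limits of $\mu/n^2$ are exactly the numbers in $[\frac1{16},\frac14]$.
\end{corollary}

\begin{proof}
The vertices with more than $n/2$ leaves below them have $b_z>n/4$, and their $a_z$ sum to at least $n/2$. So $G(B)=\Omega(n^{3/2})$ for every tree. If $b_z-a_z\le1$ for all $z$, summing by levels gives $G(B)=O(n^{3/2})$. This proves the first claim, and the second follows from \eqref{eq:depth}.

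Any pair of trees can be turned into any other by moving one leaf at a time. Each move changes $\mu$ by at most $n$, by Lemma~\ref{lem:basic}. Together with Theorem~\ref{thm:lower}, this proves the last claim.
\end{proof}

Two natural problems remain open. We have not shown that the error term in Theorem~\ref{thm:lower} has the right order, and Proposition~\ref{prop:example} suggests a smaller one.

\begin{question}
Is the minimum of $\mu$ equal to $n^2/16+O(n)$?
\end{question}

We also have no asymptotic formula for $\mu$ that covers all pairs. For two caterpillars, Theorem~\ref{thm:extremal} shows that $\liminf\mu(\C_n,\C_n)/n^2>\frac1{16}$.

\begin{question}
What is the asymptotic value of $\mu(\C_n,\C_n)/n^2$?
\end{question}

\section{The extremal trees}\label{sec:extremal}

We prove Theorem~\ref{thm:extremal} by passing to a limit of optimal layouts. Each limiting tree is recorded as a family of nested intervals, in the spirit of \cite{FHP}.

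\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
Suppose first that the trees have the stated form. Remove the $o(n)$ edges that meet deleted leaves. Given the remaining leaves, the remaining matching is uniform. Proposition~\ref{prop:example} and Lemma~\ref{lem:basic} give $\mu\le(\frac1{16}+o(1))n^2$, and Theorem~\ref{thm:lower} gives equality.

Conversely, suppose that $\mu=(\frac1{16}+o(1))n^2$. It is enough to show that every subsequence has a further subsequence of the stated form.

\medskip\noindent\emph{Step 1: the limit.}
Let $\ell$ be a power of $2$ of order $n^{3/4}$. Call a maximal clade with at most $3\ell$ leaves a \emph{twig}. In each twig, group the leaves into couples, leaving at most one leaf single. By Lemmas~\ref{lem:basic} and~\ref{lem:transport}, we can choose $\sigma$ such that $\Crt(T)\le(\frac1{16}+o(1))n^2$, $W\le n^{5/2}\log^2n$, and the following holds.
\begin{itemize}
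\item[($*$)] If one tree has $k$ couples and $D$ is a clade of the other with $\theta n$ leaves, then $2\theta(1-\theta)k+O(n^{2/3})$ couples have exactly one member matched into $D$.
\end{itemize}
For ($*$), use Lemma~\ref{lem:basic} with $\Lambda=2$ and a union bound over the clades.

Fix an optimal layout and rescale the positions to $[-1,1]$. For a leaf $u$ of $B_1$, let $D(u),D'(u)$ be the sets that Lemma~\ref{lem:cells} gives for its $\ell$-cell. Let $I(u)$ be the closed interval spanned by $D(u)$ in the layout. Define $J(v)$ likewise in $B_2$.

Choose $(u,v)$ uniformly from $[n]^2$. Along a subsequence, $(I(u),J(v),X_{uv},Y_{uv})$ converges in distribution to some $(I,J,X,Y)$. With probability $1-o(1)$ we have $\ell(u,v)\le\ell$, and then the end of $e(u,v)$ in $B_1$ lies in $D(u)\setminus D'(u)$. The same holds in $B_2$. The limit therefore has these properties:
\begin{itemize}
\item $I$ and $J$ are independent;
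\item $X$ and $Y$ are uniform on $[-1,1]$, and they are endpoints of $I$ and $J$ respectively;
\item any two intervals in the support of $I$ are nested or have disjoint interiors, and the same holds for $J$.
\end{itemize}
It follows that the law of $I$ has no atoms. Also, for $K$ in its support, $\PP(I\subseteq K)=\PP(X\in K)=|K|/2$. Thus $\EE|I|$ is the probability that two independent copies of $I$ are nested.

Let $S,S'$ be events of positive probability determined by $I$. Let $c(S,S')$ be the probability that two independent copies of $(X,Y)$, conditioned on $S$ and $S'$ respectively, cross. With $\Omega$ the sure event,
\begin{equation}\label{eq:three}
c(\Omega,\Omega)=\tfrac18,\qquad c(S,S)\ge\tfrac18,\qquad c(S,S')\le\tfrac14 .
\end{equation}
To see this, note that crossing is almost surely a continuous function of the two copies. Suppose first that $S,S'$ correspond to sets of intervals whose boundaries have probability zero. Proposition~\ref{prop:key} with $U=\{u:I(u)\in S\}$ gives the second statement. The first then follows from the choice of $\sigma$. With $U=[n]$, the proposition shows that $\sum(\chi(u,u')-n^2/4)_+=o(n^4)$, which gives the third. General events follow by approximation. All of this also holds for events determined by $J$.

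\medskip\noindent\emph{Step 2: which endpoint is used.}
Put $F_K(y)=\EE[\sgn(y-Y)\mid I=K]$. By independence, a point can be an atom of $Y$ given $I=K$ only if it is an endpoint of $J$ with positive probability. There are countably many such points, and $Y$ avoids them almost surely. So for almost every $K$ the function $F_K$ is continuous, and $F_K(Y)$ is uniform on $[-1,1]$ given $I=K$.

Let $\xi=1$ if $X$ is the right endpoint of $I$, and $\xi=-1$ otherwise. We claim that almost surely
\begin{equation}\label{eq:median}
|I|>0\quad\text{and}\quad\xi=\sgn F_I(Y).
\end{equation}
Let $0<\eps<\frac12$. Since $C[-1,1]$ is separable, almost all $K$ are covered by countably many sets $\mathcal S$ of positive probability within which the functions $F_K$ differ by at most $\eps$. By \eqref{eq:three}, the conditional crossing probability $c(K,K')$ is at most $\frac14$ for almost all $K,K'\in\mathcal S$.

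If $K'$ lies to the left of $K$, then
$$c(K,K')=\tfrac12-\tfrac12\EE[F_{K'}(Y)\mid I=K]\ge\tfrac12(1-\eps)>\tfrac14 .$$
So almost all pairs in $\mathcal S$ are nested, and almost all members have positive length. As $I$ has no atoms, almost every $K\in\mathcal S$ contains a set of members $K'$ of positive probability. For these, $c(K,K')=\frac12-\frac12\EE[\xi F_{K'}(Y)\mid I=K]$. Hence $\EE[\xi F_K(Y)\mid I=K]\ge\frac12-\eps$. Since $\eps$ is arbitrary and $\EE[|F_K(Y)|\mid I=K]=\frac12$, we obtain \eqref{eq:median}.

In particular, $\xi$ is a fair sign independent of $I$. The analogous statements hold for the sign $\eta$ that tells which endpoint of $J$ equals $Y$.

\medskip\noindent\emph{Step 3: the two roots.}
Say that $I$ \emph{splits} if some $x\in(-1,1)$ is almost surely not in its interior. Suppose that it does. Let $L$ and $R$ be the events that $I$ lies to the left and to the right of $x$, and let $p_1$ be the larger of their probabilities. The first two statements of \eqref{eq:three} give $c(L,R)\le\frac18$.

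Take independent copies conditioned on $L$ and on $R$. Their intervals $J_L,J_R$ both have the law of $J$. Pairs with disjoint interiors thus contribute nothing to $\EE\sgn(Y_R-Y_L)$. For nested pairs, the sign is decided by the larger interval. Writing $m_S=\EE[\eta|J|/2\mid S]$, we get
$$\tfrac34\le1-2c(L,R)=\EE\sgn(Y_R-Y_L)=m_R-m_L\le\frac{\EE|J|}{2p_1}.$$
The last step uses $|m_S|\le\EE|J|/2$ and $\PP(L)m_L+\PP(R)m_R=0$, which holds by Step 2.

If $J$ splits as well, with larger probability $p_2$, then $\EE|J|\le p_2^2+(1-p_2)^2\le p_2$. This gives $p_2\ge\frac32p_1$ and, by symmetry, $p_1\ge\frac32p_2$, a contradiction. Exchanging the trees if necessary, we assume that $I$ does not split.

A longest interval in the support of $I$ must then be $[-1,1]$, since $I$ would split at any endpoint of it in $(-1,1)$. So for small $\eps>0$, the event $S=\{|I|>2-\eps\}$ has $0<\PP(S)\le\eps$. Apply \eqref{eq:three} to its complement:
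$$\tfrac18-2\PP(S)c(S,\Omega)+\PP(S)^2c(S,S)\ge\tfrac18(1-\PP(S))^2 .$$
It follows that $c(S,\Omega)\le\frac18+\eps$.

Since $X$ and $Y$ are uniform, a fixed edge $(x,y)$ crosses $(X,Y)$ with probability at least $|x-y|/2$. Let $M$ be the larger of the absolute values of the endpoints of $J$. Then $c(S,\Omega)\ge\frac12(1-\eps-\EE M)$, and letting $\eps\to0$ gives $\EE M\ge\frac34$.

As $\eta$ is a fair sign independent of $J$, the expected number of endpoints of $J$ outside $[-z,z]$ is $2(1-z)$. Hence $\PP(M>z)\le\min\{1,2(1-z)\}$ for $0\le z\le1$. The right side has integral $\frac34$, so equality holds throughout. Taking $z=\frac12$, we see that almost surely exactly one endpoint of $J$ lies outside $[-\frac12,\frac12]$.

From now on, let $L$ be the event that this endpoint is negative, and $R$ the event that it is positive. Both have probability $2\PP(Y>\frac12)=\frac12$. Almost surely, the intervals occurring in $L$ have $-\frac12$ in their interior, so they are nested. The same holds for $R$ and $\frac12$. An interval from $L$ and one from $R$ are not nested, so the former lies to the left of the latter. Thus $Y<0$ on $L$ and $Y>0$ on $R$.

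\medskip\noindent\emph{Step 4: identifying the limit.}
The events $L,R$ are independent of $I$. So $F_I(0)=0$, and \eqref{eq:median} gives $\xi=\sgn Y$. On $L$, therefore, $X$ is the left endpoint of $I$ and is independent of $J$. Put $F(x)=\EE[\sgn(x-X)\mid L]$. For two nested intervals from $L$, the larger being $J$, the crossing probability is $\frac12-\frac12\EE[\eta F(X)\mid J]\ge\frac14$. Hence $c(L,L)\ge\frac14$, and likewise $c(R,R)\ge\frac14$.

As $c(\Omega,\Omega)=\frac18$, we must have $c(L,R)=0$. This says that the left endpoint of $I$ almost surely precedes the right endpoint of an independent copy. So any two copies of $I$ are almost surely nested.

For $[a,b]$ in the support of $I$, the fairness of $\xi$ now gives $\PP(X<a)=\PP(X>b)$. Therefore $I$ is centered at $0$, with radius uniform on $[0,1]$. In the same way, $J$ is centered at $-\frac12$ on $L$ and at $\frac12$ on $R$, with radius uniform on $[0,\frac12]$. In particular, $\sgn X=\xi=\sgn Y$. On $R$, the variable $X$ is uniform on $[0,1]$ and independent of $J$. The analogue of \eqref{eq:median} for $J$ then says that $Y>\frac12$ exactly when $X>\frac12$. The event $L$ is symmetric. We conclude that $X$ and $Y$ almost surely lie in the same quarter of $[-1,1]$.

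\medskip\noindent\emph{Step 5: back to the trees.}
All but $o(n)$ matching edges have both ends in the same quarter. The members of a couple are at most $3\ell=o(n)$ positions apart. So for all but $o(n)$ couples, the two partners lie in the same quarter. Each tree has a clade that occupies two quarters up to $o(n)$ leaves, because $[-\frac12,\frac12]$ is in the support of $I$ and $[0,1]$ is in that of $J$. Such a clade separates the partners of only $o(n)$ couples. By ($*$), each tree has only $o(n)$ couples. Delete their members, so that each twig retains at most one leaf.

Fix a small $\eps>0$, and choose a clade $Q$ of $B_1$ whose interval tends to $[-\eps,\eps]$. All but $O(\eps n)$ leaves $u$ lie outside $Q$ and satisfy $Q\subseteq D(u)$. Such a leaf lies in a branch $H\subseteq D(u)$ that hangs from the path between the root and $Q$. If $|H|>3\ell$, then the clade $D'(u)$ meets both $H$ and $Q$. It then contains both, which contradicts $u\notin D'(u)$. So $H$ is a twig. After deleting $O(\eps n)$ further leaves, all remaining leaves hang singly from one path, and they induce a caterpillar.

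In $B_2$, keep only two disjoint clades whose intervals tend to $[-1,0]$ and $[0,1]$, and apply the same argument in each. Letting $\eps\to0$ slowly completes the proof.
\end{proof}

\section{An application: uniformly random tanglegrams}\label{sec:uniform}

In the model of \cite{CSW}, tanglegrams are counted up to isomorphisms that fix both roots. This differs from choosing $\sigma$ uniformly, because of automorphisms; see \cite{BKM,KW}. The following theorem gives the main result of \cite{CSW} on random tanglegrams with the optimal constant and an exponential bound on the failure probability. It also allows the trees to be prescribed.

\begin{theorem}\label{thm:uniform}
For every $\eps>0$ there is a $\delta>0$ such that the following holds for all large $n$.
\begin{enumerate}
\item For any two trees $B_1,B_2$ with $n$ leaves, all but a proportion $e^{-\delta n}$ of the tanglegrams with these trees satisfy $|\Crt(T)-\mu(B_1,B_2)|\le\eps n^2/2$, and hence $\Crt(T)\ge(\frac1{16}-\eps)n^2$.
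\item All but a proportion $e^{-\delta n}$ of all tanglegrams of size $n$ satisfy $\Crt(T)\ge(\frac14-\eps)n^2$.
\end{enumerate}
Neither $\frac1{16}$ nor $\frac14$ can be increased.
\end{theorem}

Let $A(T)$ denote the automorphism group of $T$. We first show that weighting by its order does not affect exponential bounds.

\begin{lemma}\label{lem:aut}
Uniformly over all trees $B_1,B_2$ with $n$ leaves and all sets $\mathcal E$ of matchings,
$$\EE\big[|A(B_1,B_2,\sigma)|\,\mathbf 1_{\mathcal E}\big]\le e^{o(n)}\PP(\mathcal E)+e^{-\Omega(n\sqrt{\log n})}.$$
\end{lemma}

\begin{proof}
Let $k$ be the largest number of leaves of $B_1$ moved by an element of $A(T)$. A random element of $A(T)$ moves each leaf that is not fixed by the whole group with probability at least $\frac12$. So there are at most $2k$ such leaves. The group acts faithfully on the tree they induce, and a tree with $j$ leaves has at most $2^{j-1}$ automorphisms. Hence $|A(T)|\le4^k$.

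There are at most $4^n$ pairs $(g_1,g_2)$ of automorphisms of $B_1$ and $B_2$. If both move $j\ge1$ leaves, at most $(n-j)!\,j^{j/2}$ matchings satisfy $\sigma g_1=g_2\sigma$, since $\sigma$ is determined on each nontrivial cycle by one value. Therefore
$$\PP(k=j)\le4^nj^{j/2}/j!\le4^n(e/\sqrt j)^j .$$
Splitting the expectation according to whether $k\le n/\sqrt{\log n}$ gives the two terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
A tanglegram $T$ with trees $B_1,B_2$ arises from exactly $|A(B_1)||A(B_2)|/|A(T)|$ matchings. The proportion of those with a property $\mathcal E$ is thus
\begin{equation}\label{eq:weight}
\frac{\EE[|A(T)|\mathbf 1_{\mathcal E}]}{\EE|A(T)|}\le\EE[|A(T)|\mathbf 1_{\mathcal E}].
\end{equation}
Part (1) now follows from Lemmas~\ref{lem:basic} and~\ref{lem:aut} and Theorem~\ref{thm:lower}.

Each tanglegram is represented by $4^{n-1}/|A(T)|$ triples consisting of two plane trees and a matching. So \eqref{eq:weight} also bounds the proportion among all tanglegrams of size $n$, if $B_1,B_2$ are taken to be independent uniform plane binary trees. By \cite[Theorem 1.2]{ADJ}, such a tree has height at least $t$ with probability at most $Ce^{-ct^2/n}$, for absolute constants $C,c>0$. Choose $\gamma>0$ small in terms of $\eps$. Except with exponentially small probability, both heights are at most $\gamma n$. In that case Theorem~\ref{thm:upper} and \eqref{eq:depth} give $\mu(B_1,B_2)\ge(\frac14-\frac\eps2)n^2$. Lemmas~\ref{lem:basic} and~\ref{lem:aut} yield (2).

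The constants are optimal by Proposition~\ref{prop:example} and the bound $\Crt(T)\le\frac12\binom n2$.
\end{proof}

\begin{remark}
The exceptional proportions cannot be superexponentially small. Fix embeddings of the two trees and divide the positions into $K$ nearly equal blocks. With probability at least $K^{-n}$, the matching joins corresponding blocks, and then $\Crt(T)\le n^2/(2K)$ for $n\ge K$. Since $\EE|A(T)|=e^{o(n)}$ by Lemma~\ref{lem:aut}, such tanglegrams make up a proportion of at least $K^{-n}e^{-o(n)}$ in both models.
\end{remark}

\end{document}
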